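\documentclass{article}

\usepackage[sc]{mathpazo}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\renewcommand\thesection{\Roman{section}}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\etal}{\textit{et~al.}}

\title{\textbf{Transversals of longest paths in chordal graphs:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\lpt(G)$ denote the least number of vertices needed to meet all longest paths of a graph~$G$, and let $\omega(G)$ denote its clique number. Cerioli, Fernandes, G\'omez, Guti\'errez, and Lima showed that $\lpt(G)\leq\max\{1,\omega(G)-2\}$ if $G$ is connected and chordal. We give a short, self-contained proof of this theorem. It rests on one path exchange and one extremal choice, and it uses no tree decompositions.
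\end{abstract}

\section{Introduction}

Longest paths in a connected graph intersect pairwise, and Gallai~\cite{Gallai} asked in 1966 whether some vertex must lie on all of them. Walther~\cite{Walther} found a graph with no such vertex. For chordal graphs the question is, as far as we know, still open. It has a positive answer in several subclasses, among them split graphs (Klav\v{z}ar and Petkov\v{s}ek~\cite{KP}), interval graphs (Balister \etal~\cite{BGLS}), and 2-trees (de~Rezende \etal~\cite{RFMW}). Chen \etal~\cite{Chen} extended the last result to all connected graphs of treewidth at most two.

A set of vertices that meets every longest path of~$G$ is a \emph{transversal}, and $\lpt(G)$ is the minimum size of one. The treewidth bound of Rautenbach and Sereni~\cite{RS} gives $\lpt(G)\leq\omega(G)$ for a connected chordal graph~$G$. The main theorem of Cerioli \etal~\cite{CFGGL} lowers this to $\max\{1,\omega(G)-2\}$. Later, Harvey and Payne~\cite{HP} obtained the bound $4\lceil\omega(G)/5\rceil$, and Long, Milans, and Wigal~\cite{LMW} obtained the bound $O(\log^2 n)$ for graphs on $n$ vertices. The bound in~\cite{HP} is better for large cliques, but neither result implies the theorem of Cerioli \etal\ for all clique numbers.

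The proofs in~\cite{CFGGL} and~\cite{HP} classify longest paths by the way they cross a clique, recombine the pieces of two or three paths according to their types, and analyze an orientation of a clique tree. The proof in~\cite{CFGGL} also relies on the theorem of Chen \etal\ when $\omega(G)\leq 3$. Our argument needs none of these steps and treats all clique numbers together. For a connected chordal graph~$G$, we prove the following.
\begin{itemize}
\item If $G$ is not complete, there are a clique $S$ with $|S|\leq\omega(G)-1$ and a vertex $a\in S$ such that every longest path contains $a$ or at least two vertices of~$S$.
\item Consequently, $\lpt(G)\leq\max\{1,\omega(G)-2\}$.
\end{itemize}

Several ingredients have precedents. Splicing a longest member of a family of paths into a longest path or cycle is a technique of Long, Milans, and Wigal~\cite{LMW}, and our Lemma~\ref{lem:arm} begins with an exchange of this kind. Longest paths that stay on one side of a clique are central in~\cite{CFGGL} and~\cite{HP}; in particular, the conclusion of Lemma~\ref{lem:arm} is related to alternative~(c) of Lemma~14 in the arXiv version of~\cite{CFGGL}. Passing to a smallest side of a separator is a standard device from the theory of brambles~\cite{ST}. What shortens the proof is the observation that the exchange can be applied to \emph{both} tails of a longest path, which confines the path to one component chosen in advance.

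Section~\ref{sec:defs} fixes the notation and proves two standard facts. Section~\ref{sec:chordal} contains the proof of the theorem, and Section~\ref{sec:conclusion} closes with an open problem.

\section{Definitions and notation}\label{sec:defs}

Graphs are finite and simple. A graph is \emph{chordal} if it has no induced cycle of length four or more. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. For $C\subseteq V(G)$, we write $N(C)$ for the set of vertices outside~$C$ that have a neighbor in~$C$. We call $C$ \emph{connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets. Note that if $D$ is a component of $G-X$, then $N(D)\subseteq X$ and $D$ is also a component of $G-N(D)$.

The length $|P|$ of a path $P$ is its number of edges, and a dot denotes concatenation of paths. A vertex $v$ of $P$ splits it into two subpaths that share only~$v$, the \emph{$v$-tails} of~$P$. For $X\subseteq V(G)$, an \emph{$X$-arm} is a path that has exactly one vertex in~$X$, this vertex being an end of the path. Tails and arms may have length zero.

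The next two propositions are well known. We prove them so that nothing has to be quoted.

\begin{prop}\label{prop:meet}
  In a connected graph, every two longest paths $P$ and $Q$ meet.
\end{prop}

\begin{proof}
  Otherwise, take a shortest path $W$ from $P$ to $Q$, with ends $p\in V(P)$ and $q\in V(Q)$. The longer $p$-tail of $P$, the path $W$, and the longer $q$-tail of $Q$ form a path of length at least $|P|/2+1+|Q|/2>|P|$, a contradiction.
\end{proof}

\begin{prop}\label{prop:apex}
  Let $C$ be a connected set in a chordal graph~$G$, and suppose that $N(C)$ is a clique. Then $N(C)\cup\{c\}$ is a clique for some $c\in C$. In particular, $|N(C)|\leq\omega(G)-1$.
\end{prop}

\begin{proof}
  Choose $c\in C$ with as many neighbors in $N(C)$ as possible, and suppose that some $u\in N(C)$ is not adjacent to~$c$. Let $W$ be a shortest path from $c$ to $u$ in $G[C\cup\{u\}]$. Each neighbor $x$ of $c$ in $N(C)$ is adjacent to both ends of the induced path~$W$. It is then adjacent to all of~$W$, for otherwise $x$ and a subpath of $W$ would form an induced cycle of length at least four. So the vertex preceding $u$ on $W$ is adjacent to every such $x$ and also to~$u$, contrary to the choice of~$c$.
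\end{proof}

\section{Chordal graphs}\label{sec:chordal}

Our only lemma does not require chordality.

\begin{lemma}\label{lem:arm}
  Let $X$ be a clique in a connected graph~$G$, with $\emptyset\neq X\neq V(G)$. There are a component $D$ of $G-X$ and a vertex $a\in N(D)$ with the following property. If a longest path $P$ meets~$X$, avoids~$a$, and has at most one vertex in $N(D)$, then $V(P)\subseteq D\cup\{b\}$ for some $b\in N(D)\setminus\{a\}$.
\end{lemma}

\begin{proof}
  Let $R$ be a longest $X$-arm, and let $a$ be its end in~$X$. Since some edge leaves~$X$, we have $|R|\geq 1$. Let $D$ be the component of $G-X$ that contains $R-a$, so that $a\in N(D)$. Consider a path $P$ as in the statement. We claim that, for every $v\in V(P)\cap X$,
  \begin{equation}\label{eq:exchange}
    \text{if one $v$-tail of $P$ is an $X$-arm, then the other $v$-tail meets $D$.}
  \end{equation}
  Indeed, let $P'$ and $P''$ be the $v$-tails, where $P'$ is an $X$-arm. If $P''$ avoids~$D$, then it is disjoint from~$R$, since it also avoids~$a$. As $X$ is a clique, $R\cdot av\cdot P''$ is then a path. Its length is $|R|+1+|P''|>|P'|+|P''|=|P|$, a contradiction.

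  Applying~\eqref{eq:exchange} to the first vertex of $P$ in~$X$ shows that $P$ meets~$D$. As $P$ also meets~$X$, it contains a vertex $b\in N(D)$. By hypothesis, $b\neq a$ and $P$ has no other vertex in $N(D)$. Therefore a $b$-tail of $P$ that meets $D$ lies entirely in $D\cup\{b\}$. At least one $b$-tail meets~$D$, and this tail is thus an $X$-arm. By~\eqref{eq:exchange}, the other $b$-tail meets $D$ as well. Hence both lie in $D\cup\{b\}$.
\end{proof}

We now apply the lemma to a clique obtained from an extremal choice.

\begin{theorem}\label{thm:structure}
  Let $G$ be a connected chordal graph that is not complete. There are a clique $S$ with $|S|\leq\omega(G)-1$ and a vertex $a\in S$ such that every longest path avoiding $a$ has at least two vertices in~$S$.
\end{theorem}

\begin{proof}
  Call a connected set $C$ \emph{heavy} if $N(C)$ is a clique and some longest path has at most one vertex outside~$C$. For example, $V(G)$ is heavy. Fix an inclusion-minimal heavy set~$C$, and a longest path $P$ with at most one vertex outside~$C$. Since $P$ has at least two vertices, $V(P)\subseteq C\cup N(C)$.

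  By Proposition~\ref{prop:apex}, there is $c\in C$ such that $X=N(C)\cup\{c\}$ is a clique, and $X\neq V(G)$ because $G$ is not complete. A component of $G-X$ that meets $C\cup N(C)$ is contained in $C\setminus\{c\}$. So, by the minimality of~$C$,
  \begin{equation}\label{eq:minimal}
    \text{every heavy component of $G-X$ avoids $C\cup N(C)$, and hence avoids $P$.}
  \end{equation}
  It follows that every longest path meets~$X$. Otherwise it would lie in a component of $G-X$, which would be heavy and would meet $P$ by Proposition~\ref{prop:meet}.

  Let $D$ and $a$ be given by Lemma~\ref{lem:arm} for the clique~$X$, and put $S=N(D)$. Then $S\subseteq X$ is a clique, and $|S|\leq\omega(G)-1$ by Proposition~\ref{prop:apex}.

  Suppose that a longest path $Q$ avoids $a$ and has at most one vertex in~$S$. By Lemma~\ref{lem:arm}, we have $V(Q)\subseteq D\cup\{b\}$ for some $b\in S\setminus\{a\}$, so $D$ is heavy. By~\eqref{eq:minimal}, $D$ avoids~$P$ and no edge joins $D$ to~$C$. The first fact and Proposition~\ref{prop:meet} give $b\in V(P)$, and the second gives $C\cap S=\emptyset$. Since $P$ has at most one vertex outside~$C$, we get $V(P)\cap S=\{b\}$. Thus $P$ also satisfies the hypotheses of Lemma~\ref{lem:arm}, and all its vertices but one lie in~$D$. This is impossible, because $P$ has at least two vertices and avoids~$D$.
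\end{proof}

The theorem of Cerioli \etal~\cite{CFGGL} follows at once.

\begin{theorem}\label{thm:main}
  Every connected chordal graph $G$ satisfies $\lpt(G)\leq\max\{1,\omega(G)-2\}$.
\end{theorem}

\begin{proof}
  If $G$ is complete, each vertex lies on all longest paths. Otherwise, take $S$ and $a$ from Theorem~\ref{thm:structure}. If $S=\{a\}$, then every longest path contains~$a$. If not, delete from $S$ any vertex other than~$a$. The remaining set still meets every longest path, and it has at most $\omega(G)-2$ vertices.
\end{proof}

Taking $\omega(G)\leq 3$ and $\omega(G)\leq 4$ recovers the consequences noted in~\cite{CFGGL}. The proof now includes the result of~\cite{RFMW} on 2-trees, instead of assuming its extension in~\cite{Chen}.

\begin{corollary}
  Trees and 2-trees have a transversal of size one. Connected chordal planar graphs and 3-trees have a transversal of size at most two.
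\end{corollary}

\section{Conclusion and future work}\label{sec:conclusion}

Chordality entered the proof only through Proposition~\ref{prop:apex}, once to enlarge $N(C)$ and once to bound $|N(D)|$. The smallest clique number for which Theorem~\ref{thm:main} leaves Gallai's question unanswered is four. By Theorem~\ref{thm:structure}, a connected chordal graph with $\omega(G)=4$ and $\lpt(G)>1$ would contain a triangle $\{a,b,b'\}$ such that every longest path avoiding $a$ passes through both $b$ and~$b'$. We do not know whether such a graph exists. One could try to exclude it by extending Lemma~\ref{lem:arm} to longest paths with two vertices in~$N(D)$.

\begin{thebibliography}{99}

\bibitem{BGLS}
P.~N. Balister, E.~Gy\H{o}ri, J.~Lehel, and R.~H. Schelp.
Longest paths in circular arc graphs.
\emph{Combin. Probab. Comput.}, 13:311--317, 2004.

\bibitem{CFGGL}
M.~R. Cerioli, C.~G. Fernandes, R.~G\'omez, J.~Guti\'errez, and P.~T. Lima.
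Transversals of longest paths.
\emph{Discrete Math.}, 343(3):111717, 2020. arXiv:1712.07086.

\bibitem{Chen}
G.~Chen, J.~Ehrenm\"uller, C.~G. Fernandes, C.~G. Heise, S.~Shan, P.~Yang, and A.~N. Yates.
Nonempty intersection of longest paths in series-parallel graphs.
\emph{Discrete Math.}, 340:287--304, 2017.

\bibitem{RFMW}
S.~F. de~Rezende, C.~G. Fernandes, D.~M. Martin, and Y.~Wakabayashi.
Intersecting longest paths.
\emph{Discrete Math.}, 313(12):1401--1408, 2013.

\bibitem{Gallai}
T.~Gallai.
Problem 4.
In P.~Erd\H{o}s and G.~Katona, editors, \emph{Theory of Graphs (Tihany, 1966)}, page 362. Academic Press, 1968.

\bibitem{HP}
D.~J. Harvey and M.~S. Payne.
Intersecting longest paths in chordal graphs.
\emph{Discrete Math.}, 346, 2023. arXiv:2012.07221.

\bibitem{KP}
S.~Klav\v{z}ar and M.~Petkov\v{s}ek.
Graphs with nonempty intersection of longest paths.
\emph{Ars Combin.}, 29:43--52, 1990.

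\bibitem{LMW}
J.~A. Long~Jr., K.~G. Milans, and M.~C. Wigal.
Longest path and cycle transversals in chordal graphs.
arXiv:2412.20729.

\bibitem{RS}
D.~Rautenbach and J.-S. Sereni.
Transversals of longest paths and cycles.
\emph{SIAM J. Discrete Math.}, 28:335--341, 2014.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B}, 58:22--33, 1993.

\bibitem{Walther}
H.~Walther.
\"Uber die Nichtexistenz eines Knotenpunktes, durch den alle l\"angsten Wege eines Graphen gehen.
\emph{J. Combin. Theory}, 6:1--6, 1969.

\end{thebibliography}

\end{document}
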